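\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[T1]{fontenc}
\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Xt}{\widetilde{\mathbb{X}}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
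\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Veech fibrations revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Lucas determined the invariants of the complex surfaces that fiber over congruence covers of the known algebraically primitive Teichm\"uller curves. We give a short proof of their theorem. Reducing the periods mod $p$ before choosing a basis removes the freeness hypothesis from their monodromy criterion. One explicit canonical divisor then gives the signature, minimality and the Kodaira dimension together. We also correct their formulas for the polygons with an even number of sides.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main problem and results}
This paper concerns the complex surfaces swept out by a Veech surface as it moves along its Teichm\"uller curve. Let $(X,\omega)$ be a Veech surface of genus $g\ge2$, with affine group $\Gamma$ and Teichm\"uller curve $C=\HH/\Gamma$. For an odd prime $p$, the subgroup $\Gamma[p]$ acting trivially on $H_1(X;\F_p)$ defines a finite cover $B_p\to C$, which carries a family of Riemann surfaces. In the cases considered here, adding semistable fibers over the cusps gives a smooth compact complex surface $\Xt_p\to\Bb_p$, the \emph{congruence Veech fibration} of level $p$.

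\begin{problem}\label{prob}
Find the Kodaira dimension, fundamental group, Euler characteristic and signature of $\Xt_p$.
\end{problem}

Freedman and Lucas \cite{FL} solved Problem~\ref{prob} for three families of algebraically primitive surfaces, and our aim is to simplify their solution. We list the families, attaching to each surface an algebraic integer $\alpha$ of degree $g$.
\begin{enumerate}[label=(\roman*)]
\item The Weierstrass eigenforms of genus $2$. These are L-shaped surfaces made of a $\lambda\times\lambda$ square and a $w\times1$ rectangle. Here $w>0$ and $e<w-1$ are integers, $D=e^2+4w$ is not a square, and $\lambda=(e+\sqrt D)/2$. We put $\alpha=w+\lambda-e$.
\item The regular $n$-gon surfaces (double $n$-gons for odd $n$), where $n=q$, $2q$ or $2^k$, with $q\ge5$ prime and $k\ge3$. We put $\alpha=4\cos^2(\pi/n)$.
\item The sporadic surfaces $E_7$ and $E_8$. We put $\alpha=4\cos^2(\pi/n)$, with $n=18$ and $n=30$ respectively.
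\end{enumerate}

Call an odd prime $p$ \emph{admissible} for $\alpha$ if the minimal polynomial $m_\alpha$ is irreducible mod $p$ and, when $p=3$, is not congruent to $x^2+1$. In family (i), irreducibility means that $D$ is a nonresidue mod $p$. The theorems of \cite{FL} concern admissible primes, together with $p=3$ for the double pentagon.

If the zeros of $\omega$ have orders $m_i$, put $\kappa=\frac1{12}\sum_i m_i(m_i+2)/(m_i+1)$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{FL}}, see Remark~\ref{rem:corr}]\label{thm:main}
Let $(X,\omega)$ belong to one of the families \textup{(i)--(iii)} and let $p$ be admissible. Put $d=|\PSL(2,\F_{p^g})|$ in families \textup{(i)} and \textup{(ii)}, and $d=|\SL(2,\F_{p^g})|$ in family \textup{(iii)}. Then:
\begin{itemize}
\item $\Xt_p$ is a minimal surface of general type;
\item $\pi_1(\Xt_p)\to\pi_1(\Bb_p)$ is an isomorphism;
\item with $\nu$ and $t$ as in Table~\ref{tab}, the cover $B_p\to C$ has degree $d$, the curve $B_p$ has $d\nu/p$ cusps and genus $1-\frac d2\bigl(\chi(C)+\frac\nu p\bigr)$, and
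\[
e(\Xt_p)=d\Bigl(t-(2g-2)\bigl(\chi(C)+\tfrac\nu p\bigr)\Bigr),\qquad
\sigma(\Xt_p)=-d\Bigl(2\kappa\chi(C)+\tfrac23t\Bigr).
\]
\end{itemize}
The same holds for the double pentagon and $p=3$, with $d=60$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lcccccc}
\toprule
 & $g$ & zeros & $-\chi(C)$ & $\nu$ & $t$ & $\sigma(\Xt_p)/d$\\
\midrule
(i) & $2$ & $(2)$ & $-\chi(C)$ & $|\mathcal P|$ & $\sum_{\mathcal P}\frac{w'+h'}{\gcd(w',h')}$ & $-\frac49\chi(C)-\frac23t$\\
$n=q$ & $\frac{q-1}2$ & $(2g-2)$ & $\frac12-\frac1q$ & $1$ & $\frac{q-1}2$ & $-\frac{q^2-1}{4q}$\\
$n=2q$ & $\frac{q-1}2$ & $(g-1,g-1)$ & $1-\frac1q$ & $2$ & $q+1$ & $-\frac{(q+1)^2}{2q}$\\
$n=2^k$ & $\frac n4$ & $(2g-2)$ & $1-\frac2n$ & $2$ & $\frac n2+1$ & $-\frac n4-1$\\
$E_7$ & $3$ & $(3,1)$ & $\frac89$ & $2$ & $7$ & $-\frac{35}9$\\
$E_8$ & $4$ & $(6)$ & $\frac{14}{15}$ & $2$ & $8$ & $-\frac{64}{15}$\\
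\bottomrule
\end{tabular}
\medskip
\caption{The curve $C$ has $\nu$ cusps, whose generators contain $t$ Dehn twists in all. The set $\mathcal P$ of prototypes is defined in \S\ref{sec:L}. As in \cite{FL}, the first row is expressed in terms of $\chi(C)$.}\label{tab}
\end{table}

\begin{remark}\label{rem:corr}
These values agree with those of \cite{FL} except for $e$ and $\sigma$ when $n=2q$ or $n=2^k$. There \cite{FL} uses $t=n/2$, but one cylinder is twisted twice (see \S\ref{sec:polygons}). Two checks confirm that a correction is needed. The octagon is also the case $D=8$ of family (i), and Tables 1 and 3 of \cite{FL} give it the different signatures $-3d$ and $-7d/3$. For the decagon, Matsumoto's genus two formula \cite{Mat} requires $\sigma=-\frac35dt$, which holds for our values and fails for those in Table 2 of \cite{FL}.
\end{remark}

\subsection{About the proofs}
To find the degree $d$, Freedman and Lucas assume that the periods of $\omega$ form a free $\Z[\alpha]$-module with a horizontal and a vertical generator, and they check this family by family. No such basis is needed. Mod $p$ the ring $\Z[\alpha]$ becomes a field, so freeness is automatic, and the two parabolic elements supply a basis themselves. This gives the following strengthening of \cite[Theorem 1.4]{FL}.

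\begin{theorem}\label{thm:modp}
Let $(X,\omega)$ be a translation surface of genus $g\ge2$ whose affine group $\Gamma$ contains elements $\phi_H,\phi_V$ with derivatives $\mat1{\beta_1}01$ and $\mat10{\beta_2}1$. Suppose that $\alpha=\beta_1\beta_2$ has degree $g$ over $\Q$. Then $\alpha$ is an algebraic integer, and for each admissible $p$ the image of $\Gamma$ in $\Aut(H_1(X;\F_p))$ is isomorphic to $\SL(2,\F_{p^g})$.
\end{theorem}

The second simplification is to read the geometry of $\Xt_p$ from a canonical divisor, which we obtain from an explicit differential. It is a positive combination of a fiber and the curves traced by the zeros of $\omega$, and adjunction shows that it is nef and big. This replaces the appeals in \cite{FL} to Stipsicz's minimality theorem and Iitaka's inequality. It also covers the double pentagon at $p=3$, for which they use M\"oller's classification of periodic points. Finally, their case analysis of the genus of $B_p$, done partly by computer, gives way to the observation that $(\Z/p)^2$ cannot act faithfully on the Riemann sphere.

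Apart from textbook facts, we quote only the descriptions of the Veech groups and their cusps, which \cite{FL} also quotes. In particular we prove the theorem of Dickson on which the monodromy computation rests.

\subsection{Previous work}
The fibrations were constructed by M\"oller \cite{Mol}. The plan of combining periods with Dickson's theorem comes from \cite{FL}, and our treatment of $\pi_1$ is a shortened form of theirs. That traces act on periods is the starting point of McMullen's work on real multiplication \cite{Mc03}. For other work on congruence quotients of Veech groups, see \cite{Fin,Mc26}.

The formula for the canonical class, and the adjunction computation that follows it, are due to Chen and M\"oller \cite[Proposition 4.8]{CM}. Our derivation avoids Hodge theory. It uses the cylinder plumbing that goes back to Masur \cite{Mas}, and a $2$-form of weight three as in Shioda's work in genus one \cite{Shi}. Our proof of Dickson's theorem is a condensed version of the fixed point count of Klein, Gierster, Moore and Dickson \cite{Dic}. See Faber \cite{Fab} for an account of that method, and Flavell \cite{Fla} for a recent proof of a different kind.

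\subsection{Contents}
Section~\ref{sec:background} fixes conventions. Section~\ref{sec:fib} constructs the fibrations and their canonical divisors, and Section~\ref{sec:inv} derives their invariants. Section~\ref{sec:prim} proves Theorem~\ref{thm:modp} and then Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}
The facts recalled in this section can be found in the survey \cite{Mc23}.

\subsection{Veech surfaces}
The group $\Gamma$ consists of the orientation-preserving affine automorphisms $\phi$ of $(X,\omega)$, and $D\phi\in\SL(2,\R)$ denotes the derivative. The \emph{shear} of parameter $\beta$ along a unit vector $\xi$ is the map $\zeta\mapsto\zeta+\beta\det(\xi,\zeta)\xi$.

In a periodic direction, the saddle connections cut $X$ into cylinders. A cylinder of circumference $c$ and height $h$ has \emph{inverse modulus} $c/h$, and the shear twists it $\beta h/c$ times. If all these numbers are integers, the shear is the derivative of an affine \emph{multitwist}. Conversely, an affine automorphism with this derivative that fixes each of these saddle connections is a multitwist.

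\subsection{Teichm\"uller curves}
We regard $C$ as a hyperbolic orbifold, with orbifold Euler characteristic $\chi(C)$. Its cusps correspond to the $\Gamma$-orbits of periodic directions. The group $\Gamma$ embeds in the mapping class group, so $\Gamma[p]$ is torsion free for $p\ge3$ by Serre's lemma \cite[Theorem 6.9]{FM}.

\section{Veech fibrations}\label{sec:fib}
We construct the fibrations in coordinates and then find a canonical divisor. In this section and the next, $\Gamma'\subseteq\Gamma$ is a torsion-free subgroup of finite index in which every cusp stabilizer is generated by a multitwist. The curve $B=\HH/\Gamma'$ has genus $b$ and set of cusps $\Delta$, and we put
\[
\ell=-\tfrac12\chi(B)=b-1+\tfrac12|\Delta|>0.
\]

\subsection{Defining Veech fibrations}\label{sec:constr}
Write $\omega=dx+i\,dy$. For $\tau\in\HH$, the form $\omega_\tau=dx+\tau\,dy$ defines a complex structure on $X$. The product $\HH\times X$ is a complex surface with local coordinates $(\tau,z)$, where $z=x+\tau y$. At a zero of order $m$ the coordinates are $(\tau,z^{1/(m+1)})$. The holomorphic form $d\tau\wedge dz$ is globally defined. It vanishes to order $m$ along each zero of order $m$, and nowhere else.

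If $D\phi=\mat{a_1}{a_2}{a_3}{a_4}$, then
\[
\phi^*\omega_\tau=(a_1+a_3\tau)\,\omega_{\tau'},\qquad
\tau'=\frac{a_4\tau+a_2}{a_3\tau+a_1},\qquad
d\tau=(a_1+a_3\tau)^2\,d\tau'.
\]
So $(\tau',P)\mapsto(\tau,\phi(P))$ is a holomorphic action of $\Gamma$, and it preserves
\[
\eta=\frac{(d\tau\wedge dz)^2}{(d\tau)^3}.
\]
The quotient of $\HH\times X$ by $\Gamma'$ is the tautological family $\X\to B$.

Now consider a cusp. By the same formulas, applying an element of $\SL(2,\R)$ to $\omega$ changes neither the family nor $\eta$. We may therefore assume that the stabilizer is generated by a multitwist with derivative $\mat1\beta01$, where $\beta>0$. Then $s=e^{2\pi i\tau/\beta}$ is a coordinate on $\Bb$ at the cusp. Take a horizontal cylinder $0<y<h$ of circumference $c$, which is twisted $k=\beta h/c$ times. The functions
\[
u=e^{2\pi iz/c},\qquad v=e^{2\pi i(\tau h-z)/c}
\]
are invariant under the multitwist, and identify the cylinder with the annulus $uv=s^k$, $|u|,|v|<1$.

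On the bottom circle $u=e^{2\pi ix/c}$, and on the top circle $v=e^{-2\pi ix/c}$, so the gluings between the cylinders do not depend on $s$. Thus, away from the middles of the annuli, the family and its $1$-form are constant in $s$. Allowing $s=0$ in $uv=s^k$ gives the stable extension of the family. Its minimal resolution is covered, near each node, by the $k$ charts
\begin{equation}\label{eq:charts}
(u_j,v_j)=(us^{-j},\,vs^{j+1-k}),\qquad u_jv_j=s,\qquad 0\le j<k.
\end{equation}
The result is the Veech fibration $f:\Xt\to\Bb$. Its singular fibers are reduced, and have one node for each Dehn twist in the cusp generator. We write $T$ for the total number of nodes.

\subsection{The canonical class}
Since the family is constant near the zeros at each cusp, the zeros of $\omega$ trace out disjoint smooth compact curves $S\subset\Xt$ that are unramified over $\Bb$. Let $\delta_S$ be the degree of $S$ over $\Bb$, let $m_S$ be the order of the corresponding zeros, and put $Z=\sum_S m_SS$. Let $F$ denote a fiber.

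\begin{proposition}\label{prop:K}
The canonical class $K$ of $\Xt$ is numerically equivalent to $(2b-2+\ell)F+Z$.
\end{proposition}

\begin{proof}
Over $B$, the form $\eta$ is a section of $K^{2}\otimes f^*K_{\Bb}^{-3}$ with divisor $2Z$. Near a cusp, $d\tau$ is a constant multiple of $ds/s$, so $\eta$ is a constant multiple of $s\,(ds\wedge dz)^2/(ds)^3$. On the constant part of the family, $ds\wedge dz$ extends holomorphically with divisor $Z$. In the charts \eqref{eq:charts} it equals
\[
\frac c{2\pi i}\,ds\wedge\frac{du_j}{u_j}=\frac c{2\pi i}\,dv_j\wedge du_j,
\]
which has no zeros or poles. So the divisor of $\eta$ is $2Z+f^*\Delta$, and $2K\equiv2Z+(6b-6+|\Delta|)F$.
\end{proof}

\section{Topological and complex-geometric invariants}\label{sec:inv}
Proposition~\ref{prop:K} determines the signature and the Kodaira dimension. After deriving these, we turn to the fundamental group.

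\subsection{Euler characteristic and signature}

\begin{proposition}\label{prop:esigma}
We have $e(\Xt)=(2g-2)(2b-2)+T$ and $\sigma(\Xt)=4\kappa\ell-\frac23T$.
\end{proposition}

\begin{proof}
Each node raises the Euler characteristic of its fiber by one, which gives $e$. Adjunction gives $K\cdot S+S^2=\delta_S(2b-2)$, and Proposition~\ref{prop:K} gives $K\cdot S=\delta_S(2b-2+\ell)+m_SS^2$. Eliminating $S^2$, we find
\begin{equation}\label{eq:KS}
K\cdot S=\delta_S\Bigl(2b-2+\frac\ell{m_S+1}\Bigr).
\end{equation}
Since $K\cdot F=\sum_S\delta_Sm_S=2g-2$, it follows that
\[
K^2=(2b-2+\ell)(2g-2)+\sum_Sm_S\,K\cdot S=2(2g-2)(2b-2)+12\kappa\ell.
\]
Now apply the signature theorem, $3\sigma=K^2-2e$.
\end{proof}

\subsection{Kodaira dimension}

\begin{proposition}\label{prop:gt}
Suppose that $2b-2+\ell/(m_i+1)>0$ for all $i$, as is the case when $b\ge1$. Then $\Xt$ is minimal and of general type.
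\end{proposition}

\begin{proof}
By Proposition~\ref{prop:K}, $K$ is numerically a positive combination of $F$ and the curves $S$. So it meets every irreducible curve other than the $S$ nonnegatively. It meets $F$ positively, and also each $S$, by \eqref{eq:KS}. Hence $K$ is nef and $K^2>0$. Nefness excludes $(-1)$-curves. For $j\ge2$ we have $h^2(jK)=h^0((1-j)K)=0$, because $K\cdot F>0$. So $h^0(jK)$ grows quadratically, by Riemann--Roch.
\end{proof}

\subsection{Fundamental group}
Given two periodic directions, form the \emph{intersection graph}, with a vertex for each core curve of a cylinder and an edge for each crossing of two core curves.

\begin{proposition}\label{prop:pi1}
If some intersection graph is a tree, then $f_*:\pi_1(\Xt)\to\pi_1(\Bb)$ is an isomorphism.
\end{proposition}

\begin{proof}
The core curves cut $X$ into discs, so their union carries $\pi_1(X)$. Attaching a disc to each curve turns this union into a tree of discs, which is simply connected. Each core curve is a vanishing cycle, and so bounds a disc in $\Xt$. Therefore $\pi_1(X)\to\pi_1(\Xt)$ is trivial, and the surjection $\pi_1(\X)\to\pi_1(\Xt)$ factors through $\pi_1(B)$. A loop around a cusp lifts to the boundary of a disc transverse to the singular fiber at a smooth point. We thus obtain a surjection $\pi_1(\Bb)\to\pi_1(\Xt)$ whose composite with $f_*$ is the identity.
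\end{proof}

\section{Algebraically primitive Teichm\"uller curves}\label{sec:prim}
We prove Theorem~\ref{thm:modp} in \S\S\ref{sec:hom}--\ref{sec:dickson}. We then collect the data of Table~\ref{tab} in \S\S\ref{sec:L}--\ref{sec:spor}, and finish the proof of Theorem~\ref{thm:main} in \S\ref{sec:proof}.

\subsection{Homology of algebraically primitive Veech surfaces}\label{sec:hom}
Integration of $\omega$ maps $H_1(X;\Z)$ onto the group of periods $\Lambda\subset\R^2$. This group spans $\R^2$, and the map intertwines $\phi$ with $D\phi$.

\begin{proposition}\label{prop:plane}
Let $\phi_H$, $\phi_V$ and $\alpha$ be as in Theorem~\ref{thm:modp}. Then $\alpha$ is an algebraic integer and $H_1(X;\Z)\to\Lambda$ is an isomorphism. If $m_\alpha$ is irreducible mod $p$, then $W=H_1(X;\F_p)$ is a plane over the field $\F=\Z[\alpha]/(p)\cong\F_{p^g}$. In a suitable basis, $\Gamma$ acts on $W$ through $\SL(2,\F)$, with $\phi_H$ and $\phi_V$ acting by
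\[
U=\mat1101\qquad\text{and}\qquad V=\mat10\alpha1 .
\]
\end{proposition}

\begin{proof}
The matrices $N_H=D\phi_H-I$ and $N_V=D\phi_V-I$ preserve $\Lambda$ and satisfy
\[
N_H^2=N_V^2=0,\qquad N_HN_V+N_VN_H=\alpha I.
\]
So $\alpha\Lambda\subseteq\Lambda$, and $\alpha$ is integral. The $\Q(\alpha)$-vector space $\Q\Lambda$ has dimension at least $2$, so $\Lambda$ has rank at least $2g$. Hence $H_1(X;\Z)\cong\Lambda$. Then $W=\Lambda/p\Lambda$ is an $\F$-vector space with $p^{2g}$ elements, that is, a plane. The action of $\Gamma$ is $\F$-linear, because real matrices commute with the scalar $\alpha$.

Let $J\subset\R$ be the group generated by the determinants of pairs of vectors in $\Lambda$. It is nonzero, finitely generated and stable under $\alpha$. The determinant therefore induces a nonzero alternating $\F$-bilinear map $W\times W\to J/pJ$. This map is $\Gamma$-invariant, so $\Gamma$ acts on $W$ with determinant $1$.

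Finally, choose $\xi_2\ne0$ in $W$ with $N_V\xi_2=0$, and put $\xi_1=N_H\xi_2$. Then $N_H\xi_1=0$ and $N_V\xi_1=\alpha\xi_2$. Since $g\ge2$, we have $\alpha\ne0$ in $\F$. So $\xi_1$ is not a multiple of $\xi_2$, and $(\xi_1,\xi_2)$ is the required basis.
\end{proof}

\subsection{The action on homology in positive characteristic}\label{sec:dickson}
Theorem~\ref{thm:modp} follows at once from Proposition~\ref{prop:plane} and the next lemma.

\begin{lemma}[Dickson]\label{lem:dickson}
Let $\F=\F_p(\alpha)$ be a finite field, with $p$ odd and $\alpha\ne0$, and let $G\subseteq\SL(2,\F)$ be a subgroup containing $U$ and $V$. Then either $G=\SL(2,\F)$, or else $|\F|=9$, $\alpha^2=-1$, and the image $\Gb$ of $G$ in $\PSL(2,\F)$ has order $60$.
\end{lemma}

\begin{proof}
Let $\Gb$ act on $\PP^1(\overline\F)$. A nontrivial element either has two fixed points, or is \emph{unipotent}, with one fixed point and all other cycles of length $p$. Let $\Omega$ be the set of fixed points of unipotent elements of $\Gb$. It contains $\infty$, $0$ and $V(\infty)=1/\alpha$. The orbit of any point of $\Omega$ has size $1$ mod $p$, and all other orbits then have size $0$ mod $p$. So $\Omega$ is a single orbit.

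The stabilizer of $\infty$ consists of maps $z\mapsto\rho z+x$. Let $A\subseteq\F$ be its group of translations and $R\subseteq\F^\times$ its group of multipliers $\rho$, and put $a=|A|\ge3$ and $c=|R|$. Conjugating $z\mapsto z+1$ shows that $R\subseteq A\setminus\{0\}$, so $c\le a-1$. As $A$ acts freely on $\Omega\setminus\{\infty\}$, we have
\[
|\Omega|=1+aj\ \text{ for some } j\ge1,\qquad N:=|\Gb|=ac(1+aj).
\]
Count the fixed points of the nontrivial elements, counting those of unipotent elements twice. This gives
\[
2(N-1)=|\Omega|\bigl((ac-1)+(a-1)\bigr)+\sum_i\Bigl(N-\frac N{n_i}\Bigr),
\]
where $i$ runs over the other orbits with a nontrivial stabilizer, of order $n_i$. Equivalently,
\[
\sum_i\Bigl(N-\frac N{n_i}\Bigr)=N-ar,\qquad\text{where } r=1+(a-2)j.
\]
Each term is at least $N/2$, so there is at most one, and $ar$ equals $N$ or $N/n_1$. In both cases $r$ divides $N/a=c(r+2j)$. Since $r$ is prime to $j$, it divides $2c$.

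Suppose that $j=1$. Then $a-1=r\le2c$. The field $\F_p[R]$ is a subgroup of $A$ with at least $c+1>a/2$ elements, so it equals $A$. Also $\Omega=A\cup\{\infty\}$, so $1/\alpha\in A$, and hence $A=\F$. Thus $\Gb$ contains every translation and is transitive on $\PP^1(\F)$, so it contains every unipotent element of $\PSL(2,\F)$. Since $(\pm M)^{p+1}=M$ for a unipotent matrix $M$, the group $G$ contains all unipotent matrices, and $G=\SL(2,\F)$.

Suppose that $j\ge2$. Then $r\ge2a-3>c$, so $r=2c$. As $a$ is odd, so is $j$, and therefore $3a-5\le r\le2a-2$. This forces $a=p=3$, $j=3$, $c=2$, $N=60$ and $n_1=5$. An element of $G$ fixing a point of $\Omega$ has multiplier $\pm1$, and hence trace in $\F_3$. Any other element has order $5$ in $\Gb$, so its trace $y$ satisfies $y^2\pm y=1$, whence $y^4=-1$. Now $\alpha\notin\F_3$, because $|\PSL(2,\F_3)|<60$. So the traces $2\pm\alpha$ of $UV^{\pm1}$ satisfy $(2+\alpha)^4=(2-\alpha)^4$. This says that $\alpha^3+\alpha=0$, so $\alpha^2=-1$ and $|\F|=9$.
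\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 1.4]{FL} imply that $\alpha$ has degree $g$. Indeed, $D\phi+D\phi^{-1}=\tr(D\phi)I$, so $\Q\Lambda$ is a vector space over the trace field. If that field has degree $g$, then $\Lambda$ has rank $2g$. If moreover $\Lambda\cong\Z[\alpha]^2$, then $\alpha$ has degree $g$.
\end{remark}

Assume that $(X,\omega)$ is a Veech surface as in Proposition~\ref{prop:plane}, with $p$ odd and $m_\alpha$ irreducible mod $p$. An automorphism with derivative $I$ has finite order and lies in $\Gamma[p]$, so it is trivial. We may thus identify $\Gamma$ with its group of derivatives. For each family we shall check the following two properties.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} There are multitwists $\phi_H,\phi_V$ as in Theorem~\ref{thm:modp}, after applying an element of $\SL(2,\R)$, and the intersection graph of their directions is a tree.
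\item\label{B} Each cusp stabilizer in $\Gamma$ is generated, up to $-I$, by a multitwist that acts nontrivially on $W$. Over the $\nu$ cusps of $C$, these generators contain $t$ Dehn twists in all.
\end{enumerate}

\subsection{Weierstrass eigenforms in genus 2}\label{sec:L}
Here $-I\in\Gamma$ is the hyperelliptic involution. The horizontal cylinders have inverse moduli $w$ and $1$. The vertical ones have inverse moduli $(\lambda+1)/\lambda$ and $1/(w-\lambda)$, whose ratio is the integer $w-e-1$, because $\lambda^2=e\lambda+w$. So we may take $\beta_1=w$ and $\beta_2=(\lambda+1)/\lambda$. Their product is $\alpha=w+\lambda-e$, whose minimal polynomial has discriminant $D$. The four core curves form a chain. This gives \ref{A}.

By McMullen \cite[Theorem 4.1 and \S5]{Mc05}, the cusps of $C$ correspond to the set $\mathcal P$ of \emph{prototypes}. These are the integer vectors $(w',h',t',e')$ with greatest common divisor $1$ such that
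\[
D=e'^2+4w'h',\qquad w',h'>0,\qquad 0\le t'<\gcd(w',h'),\qquad h'+e'<w'.
\]
When $D\equiv1\pmod 8$, only those with the spin of $(X,\omega)$ are included. The cusp is represented by a square of side $\lambda'=(e'+\sqrt D)/2$ placed on a parallelogram of base $w'$ and height $h'$.

The horizontal saddle connections have lengths $\lambda'$, $\lambda'$ and $w'-\lambda'$, and the last differs from the others because $\lambda'$ is irrational. An automorphism whose derivative is a horizontal shear must fix this last one. It preserves the cyclic order at the unique zero, so it fixes all three and is a multitwist. The generator therefore twists the two cylinders $w'/\gcd(w',h')$ and $h'/\gcd(w',h')$ times. These numbers are coprime. The two core curves have connected complement, so they extend to a symplectic basis of $H_1(X;\Z)$. Hence the generator is nontrivial mod $p$, which gives \ref{B}.

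\subsection{Regular polygons}\label{sec:polygons}
We recall Veech's description of the cylinders. Put $\theta=\pi/n$ and inscribe the polygon in the unit circle. Join its vertices by a zigzag $P_1P_2\cdots P_n$ that starts with a side and alternates between two directions at angle $\theta$. The $j$th segment has length $2\sin j\theta$, and we regard $P_1$ and $P_n$ as the $0$th and $n$th segments.

For $0<j<n$, let $Q_j$ be the trapezoid between segments $j-1$ and $j+1$. Its height is $2\sin j\theta\sin\theta$, and its parallel sides have total length $4\sin j\theta\cos\theta$. So $Q_j$ and its image under the half-turn form a cylinder of inverse modulus $2\cot\theta$. For odd $n$ the image lies in the second polygon, and we get $(n-1)/2$ cylinders in each direction. For even $n$ the image is $Q_{n-j}$, and we get $n/2$ cylinders in all, with one exception to the rule. The rectangle $Q_{n/2}$ is its own image, and it forms a cylinder of inverse modulus $\cot\theta$.

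Consecutive core curves cross once, at the midpoint of the side $P_jP_{j+2}$, and no others meet. The shears of parameters $2\cot\theta$ and $-2\cot\theta$ in the two directions give multitwists $\phi_H,\phi_V$ with
\[
\tr(D\phi_HD\phi_V)-2=(2\cot\theta)^2\sin^2\theta=\alpha.
\]
This gives \ref{A}.

We now quote the computation of $\Gamma$ \cite{Vee} (see also \cite{Hoo,Mc23}). It contains $-I$. For odd $n$, the orbifold $C$ has signature $(2,n,\infty)$, and $\phi_H$ generates its cusp. For even $n$, it has signature $(n/2,\infty,\infty)$, and $\phi_H,\phi_V$ generate its two cusps. These elements act nontrivially on $W$ by Proposition~\ref{prop:plane}. Each cylinder is twisted once, except that $Q_{n/2}$ is twisted twice. So \ref{B} holds, with $t=(n-1)/2$ for odd $n$ and $t=n/2+1$ for even $n$.

\subsection{The sporadic examples}\label{sec:spor}
These surfaces come from Thurston's construction applied to the Coxeter diagrams $E_7$ and $E_8$; see \cite{Lei} and \cite[\S6]{Mc23}. Their genera and zeros are as in Table~\ref{tab}. The intersection graph of the horizontal and vertical directions is the Coxeter diagram, and every cylinder in these directions has inverse modulus $2\cos(\pi/n)$. Taking $\beta_1=\beta_2=2\cos(\pi/n)$ gives \ref{A}.

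The group $\Gamma$ does not contain $-I$, the orbifold $C$ has signature $(n/2,\infty,\infty)$, and $\phi_H,\phi_V$ generate its two cusps. By Proposition~\ref{prop:plane} again, \ref{B} holds, and $t$ is the number of vertices of the diagram.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $G$ be the image of $\Gamma$ in $\SL(2,\F)$. The deck group of $B_p\to C$ is $G/\{\pm1\}$ if $-I\in\Gamma$, and $G$ otherwise. For admissible $p$, it has order $d$ by Theorem~\ref{thm:modp}. For the double pentagon and $p=3$, the polynomial $m_\alpha=x^2-3x+1$ is still irreducible. The cusp generator has order $3$ on $W$, so the deck group is a quotient of the $(2,5,3)$ triangle group $A_5$. By Lemma~\ref{lem:dickson}, its order is $60$.

Let $\phi$ be a cusp generator as in \ref{B}. On $W$ we have $(\phi-1)^2=0$ and $\phi\ne1$. So $\phi$ has order $p$ on $W$, and no element $-\phi^j$ acts trivially. The stabilizer of the cusp in $\Gamma[p]$ is therefore generated by the multitwist $\phi^p$, and there are $d/p$ cusps of $B_p$ above this one. Thus Sections~\ref{sec:fib} and~\ref{sec:inv} apply to $\Gamma'=\Gamma[p]$, with
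\[
|\Delta|=\frac{d\nu}p,\qquad T=dt,\qquad 2\ell=-d\chi(C),\qquad 2b-2=2\ell-|\Delta|.
\]
Proposition~\ref{prop:esigma} now gives $e$ and $\sigma$. Proposition~\ref{prop:pi1} and \ref{A} give the fundamental group.

It remains to check the hypothesis of Proposition~\ref{prop:gt}. For admissible $p$, the deck group contains the unipotent subgroup $(\Z/p)^g$. A group of M\"obius transformations of odd order is cyclic, so $b\ge1$. For the double pentagon and $p=3$, we have $|\Delta|=20$, $\ell=9$ and $b=0$, so that $2b-2+\ell/3=1>0$. \qed

\begin{remark}
The strict Bogomolov--Miyaoka--Yau inequality $3\sigma<e$, recorded in \cite[\S6]{FL}, also follows. In families (ii) and (iii) we have $\sigma<0<e$. In family (i) we have $e-3\sigma=3T+\frac43(b-1-|\Delta|)$, which is positive because $T\ge|\Delta|\ge1$.
\end{remark}

\end{document}
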